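\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}

\title{Flag Spheres Without Large Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For every $\varepsilon>0$ and every sufficiently large fixed $d$, we construct $(d-1)$-dimensional flag spheres $\mc K_n$ with $n$ vertices such that
\[ \alpha(G(\mc K_n))\leq n^{\varepsilon} \]
for all large $n$. These spheres are boundaries of convex polytopes, and one may take $\varepsilon=O\big(\sqrt{\log\log d/\log d}\,\big)$. Chudnovsky and Nevo conjectured a lower bound that is linear in $n$. Our method disproves their conjecture for each $d\geq4$. At the opposite extreme, we prove that the largest independence number of a flag $d$-polytope with $n$ vertices is $n-\Theta(\sqrt n)$ for every $d\geq 4$.
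\end{abstract}

\section{Introduction}

A simplicial complex $\mc K$ is \emph{flag} if its faces are exactly the cliques of its graph $G(\mc K)$. Flagness has a strong effect on which graphs can occur for spheres. When $d\geq4$, the boundary of a cyclic $d$-polytope has a complete graph, so its \emph{independence number} $\alpha$, the largest number of pairwise non-adjacent vertices, equals $1$. The graph of a flag $(d-1)$-sphere, on the other hand, has no clique with $d+1$ vertices. By Ramsey's theorem its independence number must grow with the number of vertices.

Chudnovsky and Nevo \cite{nevo} asked how fast it must grow. Let $\alpha_{\min}(d,n)$ be the smallest independence number of the graph of a flag $(d-1)$-sphere with $n$ vertices. The main conjecture of their paper \cite[Conjecture~1.1]{nevo} is that
\begin{equation}\label{eq: conj}
\alpha_{\min}(d,n)=\left\lceil\frac{n+d-3}{2(d-1)}\right\rceil \qquad (d\geq 2,\ n\geq 2d).
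\end{equation}
They verified \eqref{eq: conj} for $d=2$ and, with the four color theorem, for $d=3$. For $d\geq4$ they proved that $\alpha_{\min}(d,n)\geq\frac14n^{1/(d-2)}$, and they gave an upper bound that is linear in $n$. Newman \cite{newman} then constructed flag $3$-spheres with chromatic number $n^{1/4-o(1)}$, by placing a triangle-free Ramsey graph in the boundary of a cyclic polytope and subdividing. He pointed out that the subdivision vertices far outnumber the vertices of the Ramsey graph, so that this construction is unlikely to contradict \eqref{eq: conj}.

The lower bound of Chudnovsky and Nevo has an exponent that tends to $0$ with $d$, whereas \eqref{eq: conj} predicts the exponent $1$ in all dimensions. Our main result is that the exponent does tend to $0$. This happens already for \emph{flag polytopes}, that is, simplicial convex polytopes whose boundary complex is flag.

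\begin{thm}\label{thm: main}
Let $k\geq6$ be an integer and let $d\geq(2k)^{k^2}$. For all sufficiently large $n$, there is a flag $d$-polytope with $n$ vertices whose boundary complex $\mc K_n$ satisfies
\[ \alpha(G(\mc K_n))\leq n^{6/k}. \]
Consequently, there is an absolute constant $C$ such that, for every $d\geq4$ and all sufficiently large $n$,
\[ \tfrac14\,n^{1/(d-2)}\leq\alpha_{\min}(d,n)\leq n^{C\sqrt{\log\log d/\log d}}. \]
\end{thm}

Thus there is no $c>0$ for which a bound of the form $\alpha_{\min}(d,n)\geq c_d\,n^{c}$, with $c_d>0$, holds in all dimensions. The theorem also bears on Newman's question about the growth of the chromatic number \cite[Question~2]{newman}. He proved that flag $(d-1)$-spheres with $d\geq4$ have chromatic number $O(n^{1-1/(d-2)})$. Our spheres have chromatic number at least $n^{1-6/k}$, so the optimal exponent in his question tends to $1$. We do not determine the rate of convergence in either problem, and the two exponents in Theorem~\ref{thm: main} remain far apart.

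A single step of our construction already shows that \eqref{eq: conj} fails in every dimension not covered in \cite{nevo}.

\begin{thm}\label{thm: four}
For every $d\geq4$ and all sufficiently large $n$, there is a flag $d$-polytope with $n$ vertices whose graph has independence number $O\big(n^{4/5}\sqrt{\log n}\,\big)$.
\end{thm}

Chudnovsky and Nevo also considered the largest possible independence number, and conjectured that it never exceeds $n/2$ \cite[Conjecture~4.1]{nevo}. Shah \cite{shah} disproved this for all $d\geq4$, using neighborly cubical spheres to obtain independent sets of size $n-O\big(n/(\log n)^{\lfloor d/2\rfloor-1}\big)$. De Loera, Fang, Lu, Wei and Zheng \cite{dflwz} improved this to $n-4\sqrt n-O(1)$. They also proved the upper bound $n-\Omega(n^{1/\lfloor d/2\rfloor})$, which holds for all simplicial spheres and is attained by non-flag polytopes. These bounds have the same order for $d=4,5$, and they left open the gap for $d\geq6$. We close this gap for polytopes.

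\begin{thm}\label{thm: max}
If $d\geq3$ and $\mc K$ is the boundary complex of a flag $d$-polytope with $n$ vertices, then
\[ \alpha(G(\mc K))<n-\sqrt{2n}+\tfrac12. \]
For each $d\geq4$, the maximum of $\alpha(G(\mc K))$ over all such $\mc K$ is $n-\Theta(\sqrt n)$.
\end{thm}

So for $d\geq6$, flagness does change the order of the answer for polytopes. The proof depends on convexity and gives no bound for non-polytopal spheres.

The construction behind Theorem~\ref{thm: main} runs as follows. As in \cite{newman}, we start by placing a Ramsey graph $\Gamma$ with $M$ vertices in a flag polytope, at the cost of polynomially many auxiliary vertices. We then enlarge the vertices of $\Gamma$ and leave the auxiliary vertices alone. By taking a join, we turn each vertex of $\Gamma$ into a simplex. Into each simplex we insert the Schlegel diagram of a large flag polytope that was constructed earlier. The inserted vertices contain a lexicographic product of graphs, so their independence number is at most the product of the independence numbers of the factors. (This property has long been used in Ramsey theory; see \cite{abbott}.) Crucially, the number of auxiliary vertices does not depend on the sizes of the inserted polytopes. If $M$ is a small power of $n$, the auxiliary vertices are negligible and the exponent improves by a definite amount. We then repeat the procedure.

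\textbf{Organization of the paper.} Section~\ref{sec: bg} collects the facts we need about complexes, polytopes and Ramsey graphs. Section~\ref{sec: sub} develops the operation of inserting one flag polytope into a face of another. We prove Theorems~\ref{thm: main} and~\ref{thm: four} in Section~\ref{sec: main}, and Theorem~\ref{thm: max} in Section~\ref{sec: max}.

\section{Background}\label{sec: bg}

\subsection{Simplicial Complexes}

All simplicial complexes are finite. We write $V(\mc K)$ for the vertex set of $\mc K$ and $f_0(\mc K)$ for its size, and we abbreviate $\alpha(G(\mc K))$ to $\alpha(\mc K)$. We drop the braces around vertices and edges when convenient. The \emph{link} of a face $\tau$ is
\[ \lk_{\mc K}\tau=\{\rho:\rho\cap\tau=\varnothing,\ \rho\cup\tau\in\mc K\}. \]
A \emph{missing face} is a minimal non-face. We call a missing face \emph{large} if it has at least three vertices. Every large missing face is a clique, and $\mc K$ is flag exactly when it has no large missing face.

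The \emph{join} of complexes on disjoint vertex sets is $\mc K*\mc L=\{F\cup F':F\in\mc K,\ F'\in\mc L\}$. A join of flag complexes is flag, and $\alpha(\mc K*\mc L)=\max\{\alpha(\mc K),\alpha(\mc L)\}$. The \emph{suspension} of $\mc K$ is its join with two non-adjacent vertices.

\subsection{Polytopes}

A \emph{polytopal $(d-1)$-sphere} is a complex isomorphic to the boundary complex of a simplicial $d$-polytope. We use the following standard facts; see \cite{ziegler,grunbaum}, and \cite[Section~6.1]{cls} for \ref{p: fan}.

\begin{enumerate}[label=(P\arabic*)]
\item\label{p: join} The join of a polytopal $(d-1)$-sphere and a polytopal $(d'-1)$-sphere is a polytopal $(d+d'-1)$-sphere.

\item\label{p: cyclic} For $m>2k$, the facets of the cyclic polytope $C(m,2k)$ are the unions of $k$ disjoint pairs $\{i,i+1\}$, with indices modulo $m$. Any $k$ vertices form a face. There are at most $m^k$ facets, and hence at most $(4m)^k$ faces in the boundary complex.

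\item\label{p: schlegel} Let $\tau$ be a facet of a polytopal sphere $\mc L$. The Schlegel diagram based at $\tau$ realizes $\mc L\setminus\{\tau\}$ as a triangulation of the simplex $\conv\tau$, with all vertices outside $\tau$ in the relative interior. This triangulation is \emph{regular}: some continuous function on $\conv\tau$ is affine on each of its simplices and strictly convex across each of its interior ridges.

\item\label{p: fan} Let $\Sigma$ be a complete simplicial fan in $\R^d$. Then $\Sigma$ consists of the cones over the proper faces of a polytope if and only if there is a continuous function $\varphi$, linear on each cone and positive away from the origin, that is strictly convex across every wall of $\Sigma$. In that case $\{\varphi\leq1\}$ is such a polytope.

\item\label{p: edge} Two vertices $b,c$ of a polytope with vertex set $V$ are non-adjacent if and only if the open segment between them meets $\conv(V\setminus\{b,c\})$.
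\end{enumerate}

Here a \emph{wall} is a cone of dimension $d-1$. Strict convexity across a wall means that the linear function agreeing with $\varphi$ on one adjacent maximal cone is smaller than $\varphi$ in the interior of the other. Strict convexity across a ridge is defined in the same way.

\subsection{Ramsey Graphs}

For Theorem~\ref{thm: main} we need only the following classical consequence of the probabilistic method of Erd\H os \cite{erdos}.

\begin{lemma}\label{lem: ramsey}
Fix $k\geq3$. For all sufficiently large $M$, there is a graph $\Gamma$ on $M$ vertices with no clique of size $k+1$ and with $\alpha(\Gamma)\leq M^{3/k}$.
\end{lemma}

\begin{proof}
Include each edge independently with probability $p=M^{-2/k}$. The expected number of cliques of size $k+1$ is
\[ \binom M{k+1}p^{k(k+1)/2}\leq\frac1{(k+1)!}. \]
For $s=\lceil M^{3/k}\rceil$, the expected number of independent sets of size $s$ is at most $\big(Me^{-p(s-1)/2}\big)^s$. This tends to $0$, since $ps\geq M^{1/k}$. So with positive probability neither kind of set exists.
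\end{proof}

For Theorem~\ref{thm: four} we use Kim's theorem \cite{kim}: for all large $M$ there is a triangle-free graph on $M$ vertices with independence number $O(\sqrt{M\log M})$.

\section{Inserting Polytopes into Faces}\label{sec: sub}

Let $\tau$ be a face of a complex $\mc K$, with $|\tau|=D\geq2$. Let $\mc L$ be a polytopal $(D-1)$-sphere that has $\tau$ as a facet and satisfies $V(\mc L)\cap V(\mc K)=\tau$. Define
\[ \mc K\langle\tau,\mc L\rangle=\{F\in\mc K:\tau\not\subseteq F\}\ \cup\ \{F\cup\rho:F\in\mc L\setminus\{\tau\},\ \rho\in\lk_{\mc K}\tau\}. \]
This is the subdivision of $\mc K$ in which $\tau$ is replaced by a Schlegel diagram of $\mc L$. Replacements of this kind appear, for example, in \cite{hetyei}. If $D=2$, an edge is replaced by a path. If $\mc L$ is the boundary of the simplex $\tau\cup w$, we get the \emph{stellar subdivision} of $\mc K$ at $\tau$, with new vertex $w$.

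\begin{lemma}\label{lem: polytopal}
If $\mc K$ is a polytopal $(d-1)$-sphere, then so is $\mc K\langle\tau,\mc L\rangle$. In particular, stellar subdivisions preserve polytopality.
\end{lemma}

\begin{proof}
Realize $\mc K$ as the boundary of a polytope with the origin in its interior. Let $\Sigma$ be the fan of cones over its proper faces, and let $\varphi$ be as in \ref{p: fan}. Triangulate $\conv\tau$ by the Schlegel diagram of $\mc L$, and let $g$ be a function as in \ref{p: schlegel}. After subtracting an affine function, we may assume that $g$ vanishes at the vertices of $\tau$. The proper faces of $\tau$ are simplices of the diagram, so $g$ vanishes on the whole boundary of $\conv\tau$. Extend $g$ homogeneously to the cone over $\tau$.

For $\rho\in\lk_{\mc K}\tau$, a point $x$ of the cone over $\tau\cup\rho$ is uniquely a sum $x_\tau+x_\rho$ of points in the cones over $\tau$ and $\rho$. Put $\psi(x)=g(x_\tau)$, and put $\psi=0$ on the cones over faces that do not contain $\tau$. These definitions agree on overlaps because $g$ vanishes on the boundary. The cones over the faces of $\mc K\langle\tau,\mc L\rangle$ form a complete simplicial fan $\Sigma'$ refining $\Sigma$, and $\psi$ is linear on each of them.

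Consider a wall of $\Sigma'$. If it lies in a wall of $\Sigma$, then $\varphi$ is strictly convex across it. Otherwise it is the cone over $F\cup\rho$, where $F$ is an interior ridge of the diagram and $\rho$ is a facet of $\lk_{\mc K}\tau$. Across such a wall $\varphi$ is linear and $\psi$ is strictly convex. Hence, for small $\delta>0$, the function $\varphi+\delta\psi$ is strictly convex across every wall of $\Sigma'$ and positive away from the origin. Now apply \ref{p: fan}.
\end{proof}

Our first use of this lemma is to make a sphere flag while keeping a prescribed subcomplex. The tool is the usual derived subdivision relative to a subcomplex.

\begin{lemma}\label{lem: flagify}
Let $\mc C$ be a polytopal $(d-1)$-sphere, and let $\mc Y$ be a flag subcomplex that contains every vertex of $\mc C$. Then $\mc Y$ is a subcomplex of a flag polytopal $(d-1)$-sphere whose number of vertices is at most the number of faces of $\mc C$.
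\end{lemma}

\begin{proof}
Perform a stellar subdivision at every face $\sigma\in\mc C\setminus\mc Y$, in order of decreasing dimension, and call the new vertex $w_\sigma$. The result is polytopal by Lemma~\ref{lem: polytopal}, and it satisfies the bound on the number of vertices. Each $\sigma\notin\mc Y$ becomes the cone with apex $w_\sigma$ over the subdivision of its boundary. By induction on dimension, the faces of the result are therefore the sets
\[ F\cup\{w_{\sigma_1},\dots,w_{\sigma_r}\},\qquad F\in\mc Y,\quad \sigma_i\in\mc C\setminus\mc Y,\quad F\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_r, \]
where $r\geq0$.

In a clique of this complex, the new vertices correspond to a chain of faces. The old vertices form a clique of $\mc Y$, hence a face of $\mc Y$, and each of them lies in every member of the chain. So every clique is a face.
\end{proof}

Inserting a flag sphere into a flag complex can destroy flagness, but only in one place.

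\begin{lemma}\label{lem: onemissing}
If $\mc K$ and $\mc L$ are flag, then $\tau$ is a missing face of $\mc K\langle\tau,\mc L\rangle$, and every other missing face has two vertices.
\end{lemma}

\begin{proof}
Write $\mc K'=\mc K\langle\tau,\mc L\rangle$. By definition, $\tau\notin\mc K'$ and every proper subset of $\tau$ lies in $\mc K'$. Also, a face of $\mc K'$ contained in $V(\mc K)$ is a face of $\mc K$, and a face of $\mc K'$ contained in $V(\mc L)$ is a face of $\mc L$. It suffices to show that every clique $N$ of $\mc K'$ with $\tau\not\subseteq N$ is a face.

If $N\subseteq V(\mc K)$, then $N$ is a clique of $\mc K$. It is thus a face of $\mc K$ that does not contain $\tau$, and so $N\in\mc K'$.

Otherwise $N$ contains a vertex $x\in V(\mc L)\setminus\tau$. The set $F=N\cap V(\mc L)$ is a clique of $\mc L$, so $F\in\mc L\setminus\{\tau\}$. The set $\rho=N\setminus F$ is a clique of $\mc K$. Its vertices are adjacent to $x$, so they are vertices of $\lk_{\mc K}\tau$. Hence $\tau\cup\rho$ is a clique of $\mc K$, which gives $\rho\in\lk_{\mc K}\tau$. Therefore $N=F\cup\rho\in\mc K'$.
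\end{proof}

The remaining missing face can be removed by a few edge subdivisions. The next lemma tracks missing faces under such a subdivision; a similar analysis appears in \cite{newman}.

\begin{lemma}\label{lem: repair}
Let $\mc K'$ be the stellar subdivision of a complex $\mc K$ at an edge $e$, with new vertex $w$.
\begin{enumerate}[label=(\roman*)]
\item If $\mc K$ is flag, then so is $\mc K'$.
\item If $\tau$ is the only large missing face of $\mc K$ and $e\subseteq\tau$, then $(\tau\setminus e)\cup w$ is a missing face of $\mc K'$, and every other missing face of $\mc K'$ has two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subseteq V(\mc K)$ with $e\not\subseteq F$, we have $F\in\mc K'$ if and only if $F\in\mc K$, and $F\cup w\in\mc K'$ if and only if $F\cup e\in\mc K$. No face of $\mc K'$ contains $e$.

Let $N$ be a large missing face of $\mc K'$. Since $N$ is a clique, $e\not\subseteq N$. If $w\notin N$, it follows that $N$ is a large missing face of $\mc K$ that does not contain $e$.

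Suppose instead that $N=F\cup w$ with $w\notin F$. Then $F\in\mc K$ and $F\cup e\notin\mc K$, while $(F\setminus z)\cup e\in\mc K$ for every $z\in F$. In particular $F\cap e=\varnothing$. Any missing face $N_0\subseteq F\cup e$ of $\mc K$ must contain $F$ properly. Hence $N_0$ is large and $N=(N_0\setminus e)\cup w$.

This proves (i). It also shows that in case (ii) the only candidate for a large missing face of $\mc K'$ is $(\tau\setminus e)\cup w$. By the first paragraph, this set is indeed a missing face.
\end{proof}

We now insert many polytopes at once. In the following bound, the last two terms do not depend on the inserted polytopes.

\begin{prop}\label{prop: insert}
Let $\mc K$ be a flag polytopal $(d-1)$-sphere with pairwise disjoint faces $\tau_1,\dots,\tau_M$, each having $D\geq2$ vertices. Let $\Gamma$ be a graph on $\{1,\dots,M\}$ such that $\tau_a\cup\tau_b\in\mc K$ for every edge $ab$ of $\Gamma$. Let $\mc L_1,\dots,\mc L_M$ be flag polytopal $(D-1)$-spheres. Then there is a flag polytopal $(d-1)$-sphere $\mc K'$ with
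\[ f_0(\mc K')=f_0(\mc K)+\sum_{a=1}^M\big(f_0(\mc L_a)-2\big) \]
and
\[ \alpha(\mc K')\leq\alpha(\Gamma)\max_a\alpha(\mc L_a)+f_0(\mc K)+M(D-2). \]
\end{prop}

\begin{proof}
Identify a facet of $\mc L_a$ with $\tau_a$, and let $W_a=V(\mc L_a)\setminus\tau_a$ consist of new vertices. We construct flag polytopal $(d-1)$-spheres $\mc K=\mc K_0,\mc K_1,\dots,\mc K_M=\mc K'$.

Given $\mc K_{a-1}$ with $\tau_a\in\mc K_{a-1}$, form $\mc K_{a-1}\langle\tau_a,\mc L_a\rangle$. By Lemma~\ref{lem: onemissing}, all of its missing faces other than $\tau_a$ have two vertices. As long as there is a large missing face, subdivide one of its edges. By Lemma~\ref{lem: repair}, each subdivision replaces that missing face by one with one fewer vertex. After exactly $D-2$ subdivisions we reach a flag complex $\mc K_a$, and it is polytopal by Lemma~\ref{lem: polytopal}.

The endpoints of the subdivided edges lie in $\tau_a$ or were created by these subdivisions. Consequently:
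\begin{enumerate}[label=(\alph*)]
\item\label{i: keep} every face of $\mc K_{a-1}$ that is disjoint from $\tau_a$ is a face of $\mc K_a$;
\item\label{i: new} if $F\subseteq W_a$ is a face of $\mc L_a$ and $\rho\in\lk_{\mc K_{a-1}}\tau_a$, then $F\cup\rho\in\mc K_a$.
\end{enumerate}
By \ref{i: keep}, the faces $\tau_b$ with $b>a$ survive, so the construction can continue. Step $a$ adds $(f_0(\mc L_a)-D)+(D-2)$ vertices, which gives the formula for $f_0(\mc K')$.

By \ref{i: new} with $\rho=\varnothing$, followed by \ref{i: keep}, every edge of $\mc L_a$ inside $W_a$ is an edge of $\mc K'$. Next, let $ab$ be an edge of $\Gamma$ with $a<b$, and let $x\in W_a$ and $y\in W_b$. By \ref{i: keep}, we have $\tau_a\cup\tau_b\in\mc K_{a-1}$. Then \ref{i: new} gives $x\cup\tau_b\in\mc K_a$, and \ref{i: keep} gives $x\cup\tau_b\in\mc K_{b-1}$. Applying \ref{i: new} again, we get $xy\in\mc K_b$, and so $xy\in\mc K'$ by \ref{i: keep}.

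Now let $I$ be an independent set of $\mc K'$. We have shown that $|I\cap W_a|\leq\alpha(\mc L_a)$ for each $a$, and that the indices $a$ with $I\cap W_a\neq\varnothing$ are independent in $\Gamma$. Exactly $f_0(\mc K)+M(D-2)$ vertices lie outside the sets $W_a$, and the bound on $\alpha(\mc K')$ follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm: main} and~\ref{thm: four}}\label{sec: main}

To apply Proposition~\ref{prop: insert}, we need a flag polytope with few vertices in which the vertices of a given graph appear as simplices.

\begin{lemma}\label{lem: host}
Let $D\geq2$, $k\geq 2$ and $M>2k$. Let $\Gamma$ be a graph on $\{1,\dots,M\}$ with no clique of size $k+1$. There is a flag polytopal $(2kD-1)$-sphere $\mc K$ with $f_0(\mc K)\leq D(4M)^k$ that has pairwise disjoint faces $\tau_1,\dots,\tau_M$ of size $D$, such that $\tau_a\cup\tau_b\in\mc K$ for every edge $ab$ of $\Gamma$.
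\end{lemma}

\begin{proof}
By \ref{p: cyclic}, the complex of cliques of $\Gamma$ is a subcomplex of the boundary of $C(M,2k)$. Lemma~\ref{lem: flagify} gives a flag polytopal $(2k-1)$-sphere $\mc S$, with at most $(4M)^k$ vertices, whose graph contains $\Gamma$. Let $\mc K$ be the join of $D$ copies of $\mc S$. It is flag, and it is polytopal by \ref{p: join}. Let $\tau_a$ consist of the $D$ copies of the vertex $a$. If $ab$ is an edge of $\Gamma$, then $\tau_a\cup\tau_b$ meets each copy of $\mc S$ in an edge, so it is a face of $\mc K$.
\end{proof}

Call $\beta\in(0,1]$ \emph{attainable in dimension $D$} if, for all sufficiently large $n$, there is a flag polytopal $(D-1)$-sphere with exactly $n$ vertices and independence number $O(n^\beta)$. Polygons show that $1$ is attainable in dimension $2$. A suspension adds two vertices and replaces $\alpha$ by $\max\{\alpha,2\}$. Hence an exponent that is attainable in dimension $D$ is attainable in all higher dimensions.

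\begin{prop}\label{prop: step}
Suppose that $\beta$ is attainable in dimension $D\geq 2$, and let $k\geq6/\beta$ be an integer. Then $\beta-\beta^2/(4k)$ is attainable in dimension $2kD$.
\end{prop}

\begin{proof}
In this proof, implicit constants may depend on $\beta$, $D$ and $k$. Let $n$ be large, and put $\mu=\beta/(2k)$ and $M=\lceil n^\mu\rceil$. Take $\Gamma$ from Lemma~\ref{lem: ramsey}, and take $\mc K,\tau_1,\dots,\tau_M$ from Lemma~\ref{lem: host}. Then
\[ f_0(\mc K)+M(D-2)=O(M^k)=O(n^{\beta/2}). \]
Choose integers $n_1,\dots,n_M$, any two of which differ by at most $1$, such that
\[ f_0(\mc K)+\sum_{a=1}^M(n_a-2)=n. \]
Then $n_a=(1+o(1))\,n^{1-\mu}$. Since $\beta$ is attainable, there are flag polytopal $(D-1)$-spheres $\mc L_a$ with $n_a$ vertices and $\alpha(\mc L_a)=O(n^{(1-\mu)\beta})$.

Proposition~\ref{prop: insert} now gives a flag polytopal $(2kD-1)$-sphere $\mc K'$ with exactly $n$ vertices and
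\[ \alpha(\mc K')=O\big(n^{3\mu/k+(1-\mu)\beta}+n^{\beta/2}\big). \]
Since $3/k\leq\beta/2$, the first exponent satisfies
\[ \frac{3\mu}k+(1-\mu)\beta\leq\beta-\frac{\mu\beta}2=\beta-\frac{\beta^2}{4k}. \]
The second exponent, $\beta/2$, is smaller than the right-hand side as well.
\end{proof}

It remains to iterate this improvement.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For $j\geq0$, put
\[ \beta_j=\frac{4k}{4k+j}\qquad\text{and}\qquad D_j=2(2k)^j. \]
Let $t$ be the least index with $\beta_t<6/k$. Since $\beta_{k^2-1}<4/k$, we have $t\leq k^2-1$, and so $D_t\leq(2k)^{k^2}\leq d$.

We show by induction that $\beta_j$ is attainable in dimension $D_j$ for $0\leq j\leq t$. This is clear for $j=0$. If it holds for some $j<t$, then $k\geq6/\beta_j$. By Proposition~\ref{prop: step}, the exponent
\[ \beta_j-\frac{\beta_j^2}{4k}=\beta_j\cdot\frac{4k+j-1}{4k+j}\leq\beta_j\cdot\frac{4k+j}{4k+j+1}=\beta_{j+1} \]
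is attainable in dimension $D_{j+1}$. Hence so is $\beta_{j+1}$.

It follows that $\beta_t$ is attainable in dimension $d$. As $\beta_t<6/k$, the resulting spheres have independence number at most $n^{6/k}$ once $n$ is large enough.

For the second assertion, the lower bound is \cite[Theorem~1.2]{nevo}. For large $d$, the greatest $k$ with $(2k)^{k^2}\leq d$ has order $\sqrt{\log d/\log\log d}$, which gives the upper bound. For the finitely many remaining $d$, the upper bound is trivial when $C$ is large enough.
\end{proof}

In dimension four we obtain the faces $\tau_a$ directly from the cyclic polytope, without taking a join.

\begin{proof}[Proof of Theorem~\ref{thm: four}]
By taking suspensions, we may assume that $d=4$. Put $M=\lceil n^{2/5}\rceil$, and let $\Gamma$ be a triangle-free graph on $\{1,\dots,M\}$ with $\alpha(\Gamma)=O(\sqrt{M\log M})$. Let $\tau_a=\{2a-1,2a\}$. Declare distinct vertices $u\in\tau_a$ and $v\in\tau_b$ adjacent if $a=b$ or $ab$ is an edge of $\Gamma$, and let $\mc Y$ be the complex of cliques of this graph.

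Since $\Gamma$ is triangle-free, each face of $\mc Y$ lies in some $\tau_a\cup\tau_b$. By \ref{p: cyclic}, $\mc Y$ is therefore a subcomplex of the boundary of $C(2M,4)$. Lemma~\ref{lem: flagify} gives a flag polytopal $3$-sphere $\mc K\supseteq\mc Y$ with $O(M^2)$ vertices.

Apply Proposition~\ref{prop: insert} with $D=2$. For the $\mc L_a$, take polygons with $(1+o(1))\,n/M$ vertices each, chosen so that the result has exactly $n$ vertices. Its independence number is
\[ O\left(\sqrt{M\log M}\cdot\frac nM+M^2\right)=O\big(n^{4/5}\sqrt{\log n}\,\big). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm: max}}\label{sec: max}

Let $P$ be a flag $d$-polytope with vertex set $V$, where $d\geq3$. Small perturbations do not change the combinatorial type of a simplicial polytope, so we may assume that any $d+1$ vertices are affinely independent. In particular, this holds for any four vertices. The boundary of a simplex is not flag, so $|V|\geq d+2$. Thus, for each $v\in V$,
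\[ P_v=\conv(V\setminus v) \]
is a simplicial $d$-polytope with vertex set $V\setminus v$.

We say that $v$ \emph{hides} a pair $\{b,c\}\subseteq V\setminus v$ if $bc$ is an edge of $P_v$ but not of $P$. We will show that every vertex hides a pair, and that non-adjacent vertices hide different pairs.

\begin{lemma}\label{lem: hides}
Every vertex $v$ of $P$ hides a pair of its neighbors.
\end{lemma}

\begin{proof}
Since $v\notin P_v$, there are a facet $F$ of $P_v$ and an affine function $\ell$ such that $\ell$ vanishes on $F$, is negative at the other vertices of $P_v$, and is positive at $v$. The hyperplane spanned by $F$ has vertices of $P$ on both sides, so $F$ is not a face of $P$. Because $P$ is flag, $F$ has two vertices $b,c$ that are non-adjacent in $P$. As $F$ is a simplex, $bc$ is an edge of $P_v$. Thus $v$ hides $\{b,c\}$.

The vertex $b$ does not maximize $\ell$ over $P$, so it has a neighbor in $P$ at which $\ell$ is larger. The only vertex at which $\ell$ is positive is $v$. Hence $b$ is adjacent to $v$, and likewise so is $c$.
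\end{proof}

\begin{lemma}\label{lem: private}
If distinct vertices $v$ and $v'$ hide the same pair, then they are adjacent in $P$.
\end{lemma}

\begin{proof}
Suppose that $v$ and $v'$ are non-adjacent and that both hide $\{b,c\}$. By \ref{p: edge}, some point $z$ of the segment $bc$ is a convex combination
\[ z=\sum_{u\in V}p_u\,u\qquad\text{with }p_b=p_c=0. \]
Also by \ref{p: edge}, for some $0<\lambda<1$ there is a convex combination
\[ \lambda v+(1-\lambda)v'=\sum_{u\in V}q_u\,u\qquad\text{with }q_v=q_{v'}=0. \]
The points $b,c,v,v'$ are affinely independent, so $q_u>0$ for some $u\notin\{b,c,v,v'\}$.

By symmetry, we may assume that $s=p_v/\lambda$ is at most $p_{v'}/(1-\lambda)$. Then
\[ z=\sum_{u\in V}(p_u+sq_u)\,u-s\lambda v-s(1-\lambda)v' \]
is a convex combination in which the coefficient of $v$ is zero. It gives positive weight to some vertex other than $b$ and $c$. Indeed, if $s=0$ it is the original combination, and if $s>0$ we may take the vertex $u$ found above. This is impossible, because $z$ lies on the edge $bc$ of $P_v$.
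\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: max}]
Let $I$ be an independent set in the graph of $P$, and put $m=n-|I|$. By Lemma~\ref{lem: hides}, each $v\in I$ hides a pair of its neighbors, and this pair lies in $V\setminus I$. By Lemma~\ref{lem: private}, different vertices of $I$ give different pairs. Therefore $|I|\leq\binom m2$, and so
\[ 2n\leq m(m+1)<\left(m+\tfrac12\right)^2. \]
This gives $m>\sqrt{2n}-\frac12$, which is the stated upper bound.

For the lower bound we use the construction of De Loera, Fang, Lu, Wei and Zheng \cite[Section~4.1]{dflwz}, observing that it is polytopal. Let $d\geq4$, let $n$ be large, and put $s=\lceil\sqrt n\,\rceil$. Take the join of two $2s$-gons and suspend it $d-4$ times. This is a flag polytopal $(d-1)$-sphere with $r=4s+2(d-4)$ vertices.

Choose $s$ pairwise non-adjacent vertices in each polygon. No two of the $s^2$ edges between the two chosen sets lie in a common face. Subdivide $n-r$ of these edges. By Lemmas~\ref{lem: polytopal} and~\ref{lem: repair}, the result is a flag polytopal sphere with $n$ vertices. The new vertices form an independent set of size $n-r\geq n-4\sqrt n-2d$.
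\end{proof}

\begin{thebibliography}{DFLWZ26}

\bibitem[Abb72]{abbott}
H.~L. Abbott.
Lower bounds for some Ramsey numbers.
\emph{Discrete Math.} 2 (1972), 289--293.

\bibitem[CN23]{nevo}
M.~Chudnovsky and E.~Nevo.
Stable sets in flag spheres.
\emph{European J. Combin.} 110 (2023); arXiv:2110.14394.

\bibitem[CLS11]{cls}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric Varieties}.
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[DFLWZ26]{dflwz}
J.~A. De Loera, E.~X. Fang, J.~Lu, T.~Wei, and H.~Zheng.
Sharp bounds on the independence number of simplicial spheres.
arXiv:2608.05568, 2026.

\bibitem[Erd59]{erdos}
P.~Erd\H os.
Graph theory and probability.
\emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem[Gr\"u03]{grunbaum}
B.~Gr\"unbaum.
\emph{Convex Polytopes}, second edition.
Graduate Texts in Mathematics 221, Springer, 2003.

\bibitem[HN16]{hetyei}
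G.~Hetyei and E.~Nevo.
Generalized Tchebyshev triangulations.
\emph{J. Combin. Theory Ser. A} 137 (2016), 88--125; arXiv:1406.1917.

\bibitem[Kim95]{kim}
J.~H. Kim.
The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem[New23]{newman}
A.~Newman.
Chromatic numbers of flag 3-spheres.
arXiv:2311.08499, 2023.

\bibitem[Sha26]{shah}
V.~Shah.
Large independent sets in flag spheres.
arXiv:2606.16109, 2026.

\bibitem[Zie95]{ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
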